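\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\HP}{HP}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }

\begin{document}

\begin{center}
{\LARGE \bf Chiral homology and Poisson homology:\\[2mm] a short proof and a counterexample}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

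\noindent
\textbf{Abstract.} Van Ekeren and Heluani filter the chiral complex of a vertex algebra $V$ on an elliptic curve. They state that an extreme graded piece of the $n$th homology of the associated graded complex is the Poisson homology $\HP_n(R_V)$. We show that this is false for $n=3$, even for $C_2$-cofinite $V$. Using one period integral, we give a short proof of the corrected statement: the graded piece embeds in $\HP_n(R_V)$ for all $n$, and equals it for $n\leq 2$. Their bound on the first chiral homology remains valid.

\vspace*{3mm}

{\footnotesize\texttt{MSC Identifiers: 17B69; 17B63; 14H52}}

\vspace*{8mm}

\section{Introduction}

\begin{nolabel}
Let $V$ be a vertex algebra and $X$ an elliptic curve. The space of coinvariants of $V$ on $X$ is the quotient of $V$ by the vectors $\res_x f(x)Y(a,x)b$, where $f$ is an elliptic function regular away from $0$. For $f=1$ and $f=\wp$ the leading terms of these vectors are $a_{(0)}b$ and $a_{(-2)}b$. The dimension of the coinvariants is therefore at most that of $\HP_0(R_V)=R_V/\{R_V,R_V\}$, where $R_V=V/V_{(-2)}V$ is Zhu's Poisson algebra \cite{Zhu,AK}. Shan, Yan and Zhu have recently studied this relation over the whole Weierstrass family \cite{SYZ}.
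\end{nolabel}

\begin{nolabel}
Coinvariants form the degree $0$ part of the chiral homology of Beilinson and Drinfeld \cite{BD}. Van Ekeren and Heluani treated degree $1$ in \cite{EH1,EH2}, and turned to arbitrary degree in \cite{EH3}. There they equip an explicit chiral complex $C_\bullet$ with a filtration $G$, which they call the Hodge filtration, and equip $\gr^G C_\bullet$ with a second filtration $E$. Their main theorem \cite[Theorem 8.8]{EH3} states that the induced filtration of $H_n(\gr^G C_\bullet)$ lies in degrees $-n,\dots,0$, and that for all $n$
\begin{equation}\label{eq:claim}
\gr_E^{-n}H_n(\gr^G C_\bullet)\cong \HP_n(R_V).
\end{equation}
\end{nolabel}

\begin{nolabel}
The aim of this article is a simple proof of \eqref{eq:claim} in the range where it holds. We do not prove it for all $n$, because \emph{it is false for $n=3$}. Theorem \ref{thm:counter} gives a $C_2$-cofinite vertex algebra for which the two sides have different finite dimensions. The gap in \cite{EH3} is the last step of the proof. There a spectral sequence is said to collapse at its second page because the differential has only two components. That condition does not exclude higher differentials.

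The corrected statement is Theorem \ref{thm:main}. For every $n$, the group $\HP_n(R_V)$ is the relevant term of the second page, and the left side of \eqref{eq:claim} embeds in it canonically. The embedding is an isomorphism for $n\leq 2$. By the counterexample this range cannot be enlarged. The application to finite dimensionality \cite[Theorem 9.2]{EH3} is unaffected, and we prove it in Section \ref{sec:finite}.
\end{nolabel}

\begin{nolabel}
The proof consists of writing down a chain map from $\gr^G C_\bullet$ onto the Poisson complex and finding its kernel. We use no Hodge theory, no cohomology of configuration spaces and no generators for their coordinate rings. From \cite{EH3} we take the complex, the two filtrations, and the idea that $\wp$ and $\zeta$ produce the relations defining $R_V$ and its K\"ahler forms. The chain map is given by integration over disjoint $A$-cycles. This is a familiar device in chiral field theory; see \cite{LZ}, and \cite{GL} for related trace maps. The counterexample was suggested by the difference, for singular algebras, between Poisson homology defined by K\"ahler forms and by the cotangent complex, as in \cite{Fr} and \cite[Section 5]{EG}. No result of these four papers is needed.
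\end{nolabel}

\section{Preliminaries on vertex algebras and Poisson homology}

\begin{nolabel}
We work over $\C$. Let $V=\bigoplus_{p\in\Z_{\geq0}}V_p$ be a graded vertex algebra with translation operator $T$. Thus $\vac\in V_0$ and $(V_p)_{(m)}V_q\subset V_{p+q-m-1}$. The space $R=R_V$ is a graded Poisson algebra, with product $a_{(-1)}b$ and bracket $a_{(0)}b$.

The standard filtration is defined by letting $G_pV$ be the span of the vectors
\[
a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\vac,\qquad n_j\geq0,
\]
where the $a^j$ are homogeneous and their weights have sum at most $p$. We always use this filtration. The definitions in \cite{EH3} allow any good filtration, but the theorem there rests on the identification $A/J=R_V$ recalled next, which is a property of the standard one.
\end{nolabel}

\begin{nolabel}\label{par:A}
The following facts are standard \cite{Li1,Li2,Ar}. The filtration $G$ is exhaustive and $T$-stable. The space $(G_pV)_{(m)}G_qV$ lies in $G_{p+q}V$ for all $m$, and in $G_{p+q-1}V$ for $m\geq0$. So the $m$th product induces an operation on $A=\gr^GV$, of degree $0$ if $m<0$ and of degree $-1$ if $m\geq0$. The product $ab=a_{(-1)}b$ makes $A$ a commutative algebra with derivation $T$, in which $a_{(-r-1)}b=(T^ra)b/r!$. Finally
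\[
A=R\oplus J,
\]
where $J$ is the ideal generated by $TA$, and $R_p$ is the image of $V_p$ in $\gr^G_pV$.

Let $\rho_p:V\to R\to R_p$ be the projection to weight $p$. It kills $TV$ and $G_{p-1}V$. On $\gr_p^GV$ it induces the projection $a\mapsto\bar a$ from $A$ to $R$, which respects the $(-1)$st and $0$th products. The subspace $R\subset A$ is closed under these two products. Since $V_r\subset G_rV$, we also have in $A$
\begin{equation}\label{eq:higher}
a_{(m)}b=0\qquad\text{for $a,b\in R$ and $m\geq1$}.
\end{equation}
We extend $G$, $\rho_p$ and the bar to tensor powers, using total degree.
\end{nolabel}

\begin{nolabel}
For $v=a^1\otimes\cdots\otimes a^{n+1}$, with factors in $V$ or in $A$, and for $1\leq i<j\leq n+1$, put
\[
\mu_{ij}^{(m)}v=(-1)^{n-i}\,a^1\otimes\cdots\otimes\widehat{a^i}\otimes\cdots\otimes a^i_{(m)}a^j\otimes\cdots\otimes a^{n+1}.
\]
We shall need the combinations
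\[
\lambda=\sum_{i<j}\mu_{ij}^{(0)},\qquad
\beta_{ij}=\mu_{ij}^{(-1)}-\mu_{i,n+1}^{(-1)}+\mu_{j,n+1}^{(-1)}\quad(1\leq i<j\leq n).
\]
On $R^{\otimes n+1}$ the first is Loday's differential \cite{Lo}. Let $\Om_R^n$ be the module of K\"ahler $n$-forms, and define a surjection
\[
\eps:R^{\otimes n+1}\to\Om^n_R,\qquad \eps(v)=a^{n+1}\,da^1\wedge\cdots\wedge da^n .
\]
The Poisson homology $\HP_\bullet(R)$ is the homology of $(\Om_R^\bullet,\delta)$, where $\delta\eps=\eps\lambda$. For instance $\delta(b\,da)=\{a,b\}$. These are the signs of \cite{EH3}; they differ from those of \cite{Br} by $(-1)^n$.
\end{nolabel}

\begin{lem}\label{lem:forms}
For any commutative algebra $R$, the kernel of $\eps:R^{\otimes n+1}\to\Om_R^n$ is the sum of the images of the maps $\beta_{ij}:R^{\otimes n+2}\to R^{\otimes n+1}$.
\end{lem}

\begin{proof}
To see that $\eps\beta_{ij}=0$, expand $d(a^ia^j)$ by the Leibniz rule and move $da^i$ past the $j-i-1$ intervening factors. Conversely, the image of $\beta_{i,i+1}$ imposes the Leibniz rule in the $i$th factor. The quotient by these $n$ images is thus the $n$th tensor power of $\Om^1_R$ over $R$. Now apply $\beta_{i,i+2}$ to a tensor with $a^{i+2}=1$. The middle term vanishes in the quotient because $d1=0$, and the other two impose skew-symmetry in the factors $i$ and $i+1$.
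\end{proof}

\section{The chiral complex and its filtrations}

\begin{nolabel}
Let $X=\C/(\Z+\Z\tau)$. On $X^n$ we use coordinates $x_1,\dots,x_n$, and we set $x_{n+1}=0$. Let $\Gamma_n$ be the ring of meromorphic functions on $X^n$ with poles only on the divisors $x_i=x_j$, for $1\leq i<j\leq n+1$. Along such a divisor we expand
\[
f=\sum_m f_{ij}^{(m)}\,(x_i-x_j)^m .
\]
The coefficients depend on the variables other than $x_i$. After these are renumbered in order, the coefficients lie in $\Gamma_{n-1}$. The chiral complex of \cite[Section 4]{EH3} is
\[
C_n=\frac{\Gamma_n\otimes V^{\otimes n+1}}{\sum_{i=1}^n\operatorname{im}(\partial_i+T_i)},\qquad
D(f\otimes v)=\sum_{i<j}\sum_m f_{ij}^{(m)}\otimes\mu_{ij}^{(m)}v .
\]
Here $\partial_i=\partial/\partial x_i$, and $T_i$ is $T$ acting on the $i$th factor. Integration by parts shows that $D$ is well defined, and $D^2=0$ is the Borcherds identity.

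The group $\Sigma_n$ acts on $C_n$ by permuting the variables together with the first $n$ factors, with a sign. By skew-symmetry, $D$ descends to the coinvariants $Q_n=(C_n)_{\Sigma_n}$. These form the unordered chiral complex.
\end{nolabel}

\begin{nolabel}
Let $P_k\Gamma_n$ consist of the functions which, near each point of $X^n$, are finite sums of terms
\begin{equation}\label{eq:local}
g/(\ell_1\cdots\ell_r)^e,\qquad r\leq k,
\end{equation}
with $g$ holomorphic and $\ell_1,\dots,\ell_r$ linear local equations of some of the divisors. We set $P_{-1}=0$. Each $P_k$ is stable under the $\partial_i$. The space $P_k\Gamma_n$ is called $G_{-n+k}\Gamma_n$ in \cite[5.5, 6.4]{EH3}.

Let $\zeta$ and $\wp=-\zeta'$ be the Weierstrass functions. For $1\leq i<j\leq n$ the function
\[
\zeta_{ij}=\zeta(x_i-x_j)-\zeta(x_i)+\zeta(x_j)
\]
lies in $P_1\Gamma_n$. It has simple poles on $x_i=x_j$, $x_i=0$ and $x_j=0$, with residues $1$, $-1$ and $1$. Since $\zeta$ is odd, the constant terms of these three Laurent expansions are zero.
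\end{nolabel}

\begin{lem}\label{lem:poles}
The filtration $P$ has the following properties.
\begin{enumerate}
\item $P_0\Gamma_n=\C$ and $P_n\Gamma_n=\Gamma_n$.
\item If $f\in P_k$, then $f_{ij}^{(m)}\in P_k$ for all $m$, and $f_{ij}^{(m)}\in P_{k-1}$ for $m<0$.
\item $P_1\Gamma_n$ is spanned by $1$, the $\zeta_{ij}$, and the derivatives $\wp^{(r)}(x_i-x_j)$ with $r\geq0$ and $1\leq i<j\leq n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Holomorphic functions on $X^n$ are constant. If $\ell_1=\sum_{s>1}c_s\ell_s$ in \eqref{eq:local}, then repeated multiplication by $1=\sum_{s>1} c_s\ell_s/\ell_1$ removes some $\ell_s$ from each denominator. So we may take the $\ell_s$ linearly independent, and then $r\leq n$.

b) Expand \eqref{eq:local} in $t=x_i-x_j$. If $t$ is proportional to one of the $\ell_s$, the coefficients have at most $k-1$ distinct factors in their denominators. Otherwise they have at most $k$, and no negative power of $t$ occurs.

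c) By a) and b), the polar parts of $f\in P_1$ have constant coefficients. Subtracting multiples of the $\wp^{(r)}(x_i-x_j)$ makes all poles simple. Subtracting multiples of the $\zeta_{ij}$ then leaves poles only on the divisors $x_i=0$. In each variable, the result is an elliptic function with at most one simple pole. Hence it is constant.
\end{proof}

\begin{nolabel}
The Hodge filtration is defined by letting $G_NC_n$ be the image of
\[
\sum_k P_k\Gamma_n\otimes G_{N+n-k}V^{\otimes n+1}.
\]
Write $B_n=\gr^GC_n$. A function $f\in P_k\Gamma_n$ and an element $v\in A^{\otimes n+1}$ of degree $N+n-k$ determine a class $[f;v]_k\in\gr^G_NC_n$. This class vanishes if $f\in P_{k-1}$. Lemma \ref{lem:poles} b) and \S\ref{par:A} show that $D$ preserves $G$, and that in $B_\bullet$
\begin{equation}\label{eq:D}
D[f;v]_k=\sum_{i<j}\Big(\sum_{m<0}\big[f^{(m)}_{ij};\mu_{ij}^{(m)}v\big]_{k-1}+\sum_{m\geq0}\big[f^{(m)}_{ij};\mu_{ij}^{(m)}v\big]_{k}\Big).
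\end{equation}

Let $B_n^k$ be the span of the classes $[f;v]_k$. The second filtration is
\[
E^{q}B_n=\sum_{k\geq q+n}B_n^k .
\]
It is preserved by $D$, by \eqref{eq:D}. By Lemma \ref{lem:poles} a) we have $E^{-n}B_n=B_n$ and $E^1B_n=0$. We abbreviate $B_n^+=E^{-n+1}B_n$, so that $B_n=B_n^0+B_n^+$.

Writing $\equiv$ for congruence modulo $B_{n-1}^+$, formula \eqref{eq:D} gives
\begin{equation}\label{eq:table}
\begin{aligned}
D[1;v]_0&=[1;\lambda v]_0,\\
D[\wp^{(r)}(x_i-x_j);v]_1&\equiv(-1)^r(r+1)!\,[1;\mu_{ij}^{(-r-2)}v]_0,\\
D[\zeta_{ij};v]_1&\equiv[1;\beta_{ij}v]_0,\\
D[f;v]_k&\equiv0\qquad(k\geq2).
\end{aligned}
\end{equation}
By Lemma \ref{lem:poles}, the classes to which $D$ is applied here span $B_n$.
\end{nolabel}

\section{The associated graded and Poisson homology}

\begin{nolabel}
For $f\in\Gamma_n$ put
\[
\textstyle\int f=\displaystyle\int_{[0,1]^n}f\Big(t_1+\frac{\tau}{n+1},\dots,t_n+\frac{n\tau}{n+1}\Big)\,dt_1\cdots dt_n .
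\]
The torus of integration avoids the poles. Clearly $\int1=1$ and $\int\partial_if=0$. Since $\rho_p$ kills the image of each $T_i$, the formula
\[
f\otimes v\longmapsto \big(\textstyle\int f\big)\,\rho_{N+n}(v)
\]
defines a map $C_n\to R^{\otimes n+1}$. This map kills $G_{N-1}C_n$, and also $P_k\otimes G_{N+n-k}$ for $k\geq1$. Taking all $N$ together, we obtain
\[
\sigma:B_n\to R^{\otimes n+1},\qquad \sigma[1;v]_0=\bar v,\qquad\sigma(B_n^+)=0 .
\]
We set $\pi=\eps\sigma$.
\end{nolabel}

\begin{prop}\label{prop:key}
The map $\pi:B_\bullet\to\Om_R^\bullet$ is a surjective morphism of complexes. Its kernel in degree $n$ is $B_n^++DB^1_{n+1}$.
\end{prop}

\begin{proof}
Surjectivity is clear. Apply $\pi$ to \eqref{eq:table}. The first line gives $\pi D=\delta\pi$ on $B^0_n$. The other lines give zero, because $a_{(m)}b\in J$ for $m\leq-2$ and $\eps\beta_{ij}=0$. So $\pi D=0=\delta\pi$ on $B_n^+$. Thus $\pi$ is a morphism of complexes, and it kills $K_n=B_n^++DB^1_{n+1}$.

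Every element of $B_n$ is congruent modulo $K_n$ to some $[1;v]_0$. The second line of \eqref{eq:table}, in degree $n+1$ with $r=0$ and $j=i+1$, shows that $[1;v]_0\in K_n$ whenever the $i$th factor of $v$ lies in $J$. So we may take $v\in R^{\otimes n+1}$. If the element is killed by $\pi$, then $\eps v=0$. Lemma \ref{lem:forms} and the third line of \eqref{eq:table} now give $[1;v]_0\in K_n$.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a graded vertex algebra and $n\geq0$.
\begin{enumerate}
\item The filtration $E$ of $H_n(\gr^GC_\bullet)$ is concentrated in degrees $-n,\dots,0$, and $\pi$ induces an injection
\[
\gr_E^{-n}H_n(\gr^GC_\bullet)\hookrightarrow\HP_n(R_V).
\]
\item This injection is an isomorphism for $n\leq2$. If the bracket of $R_V$ is zero, it is an isomorphism for all $n$.
\item In the spectral sequence of $E$, the term of the second page in homological degree $n$ and filtration degree $-n$ is isomorphic to $\HP_n(R_V)$, via $\pi$.
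\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, for $y\in B_n$,
\begin{equation}\label{eq:bdry}
\pi y\in\delta\Om_R^{n+1}\iff y\in B_n^++DB_{n+1}.
\end{equation}

a) The range of degrees is that of $E$ on $B_n$. For a cycle $y$, the right side of \eqref{eq:bdry} says exactly that its class lies in $E^{-n+1}H_n(B_\bullet)$.

b) Write a Poisson cycle as $\eps v$ with $v\in R^{\otimes n+1}$, so that $\eps\lambda v=0$. If $n\leq1$, or if the bracket is zero, then $\lambda v=0$. In that case $[1;v]_0$ is a cycle lifting $\eps v$.

If $n=2$, Lemma \ref{lem:forms} gives $\lambda v=\beta_{12}w$ with $w\in R^{\otimes3}$. In formula \eqref{eq:D} for $D[\zeta_{12};w]_1$, the terms with $m\geq1$ vanish by \eqref{eq:higher}. The terms with $m=0$ vanish because $\zeta_{12}$ has zero constant term along all three divisors. Hence $[1;v]_0-[\zeta_{12};w]_1$ is a cycle lifting $\eps v$.

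c) The term in question is $Z/(Z\cap B_n^++DB_{n+1})$, where $Z=\{y\in B_n\mid Dy\in B_{n-1}^+\}$. By \eqref{eq:bdry} it embeds in $\HP_n(R)$. If $\pi y$ is a Poisson cycle, then $\pi Dy=0$. By Proposition \ref{prop:key} there is $y'\in B_n^1$ with $y-y'\in Z$, and $\pi(y-y')=\pi y$.
\end{proof}

\begin{rem}\label{rem:Q}
Taking coinvariants of a finite group is exact, so $\gr^GQ_n=(B_n)_{\Sigma_n}$. The map $\pi$ is $\Sigma_n$-invariant, because it is alternating on $B_n^0$ and zero on $B_n^+$. Hence Proposition \ref{prop:key} and Theorem \ref{thm:main} hold for $Q_\bullet$, with the same proofs.

For $Q_\bullet$ and a universal affine vertex algebra $V^k(\g)$, the injection is an isomorphism in all degrees. Indeed $\Om_R^n=\bigwedge^n\g\otimes R$ in that case, and $v\mapsto[1;v]_0$ is a morphism of complexes which splits $\pi$.
\end{rem}

\section{A counterexample in degree three}

\begin{nolabel}
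Let $\g$ be the Heisenberg Lie algebra with basis $p_1,q_1,p_2,q_2,c$ and nonzero brackets $[p_i,q_i]=c$. Let $U$ be its universal affine vertex algebra at level $0$. Then $R_U$ is the polynomial algebra
\[
S=\C[p_1,q_1,p_2,q_2,c],\qquad\{p_i,q_i\}=c .
\]
The element $c$ is a Casimir, and $\{S,S\}\subset cS$. Give $p_i$ and $q_i$ auxiliary degree $1$, and $c$ auxiliary degree $2$. This degree extends to $U$, where it is preserved by $T$ and additive under all products.

Let $V$ be the quotient of $U$ by the ideal generated by $c_{(-1)}c$ and the vectors of auxiliary degree greater than $6$. These last vectors already span an ideal. As $c$ is central in $U$, the ideal generated by $c_{(-1)}c$ is spanned by the vectors $(c_{(-1)}c)_{(m)}u$ with $m<0$. Its image in $S$ is therefore $c^2S$, and
\[
R_V=S/I,\qquad I=c^2S+S_{>6}.
\]
So $V$ is graded, finitely strongly generated and $C_2$-cofinite. In particular $\HP_3(R_V)$ is finite dimensional.

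The form $\omega=c\,p_1\,dq_1\wedge dp_2\wedge dq_2\in\Om^3_S$ satisfies
\begin{equation}\label{eq:omega}
\delta\omega=-c^2\,dp_2\wedge dq_2+\tfrac12\,d(c^2)\wedge p_1\,dq_1 .
\end{equation}
Its image in $\Om^3_{R_V}$ is thus a Poisson cycle. We shall show that this cycle does not lift to the chiral complex.
\end{nolabel}

\begin{nolabel}
We first refine $\sigma$ in degree $2$, for an arbitrary graded vertex algebra. The functional $f\mapsto\int f_{12}^{(-1)}$ on $\Gamma_2$ kills $1$. It also kills derivatives, since the residues of $\partial_1f$ and $\partial_2f$ along $x_1=x_2$ are $0$ and the derivative of $f_{12}^{(-1)}$. Hence
\[
f\otimes v\longmapsto\big(\textstyle\int f_{12}^{(-1)}\big)\,\rho_{N+1}(v)
\]
is well defined on $C_2$, and it kills $G_{N-1}C_2$. Taking all $N$ together, we obtain $\sigma':B_2\to R^{\otimes3}$. This map sends $[\zeta_{12};v]_1$ to $\bar v$, and kills the other spanning classes listed in \eqref{eq:table}. So \eqref{eq:table} gives
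\begin{equation}\label{eq:two}
\sigma D=\lambda\sigma+\beta_{12}\sigma'\qquad\text{on $B_2$}.
\end{equation}
Both $\sigma$ and $\sigma'$ commute with morphisms of graded vertex algebras.
\end{nolabel}

\begin{lem}\label{lem:functionals}
There are linear functionals $\chi$ on $S^{\otimes2}$ and $\nu$ on $\Om_S^2$ such that
\begin{enumerate}
\item $\chi\beta_{12}=0$ and $\chi\lambda=\nu\eps$ on the kernel of $S^{\otimes3}\to(S/I)^{\otimes3}$;
\item $\nu\delta$ vanishes on the kernel of $\Om^3_S\to\Om^3_{S/I}$, and $\nu\delta\omega=-\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\langle a\rangle_j$ for the coefficient of the monomial $c^j$ in $a\in S$. Write $\iota$ for contraction with $\partial/\partial c$. Define
\[
\chi(a\otimes b)=\langle a\rangle_3\langle b\rangle_0+\langle a\rangle_2\langle b\rangle_1,\qquad
\nu(\alpha)=\tfrac12\langle\delta\iota\alpha\rangle_2 .
\]
Both vanish outside auxiliary degree $6$, so we may replace $I$ by $c^2S$. Then
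\begin{equation}\label{eq:chi}
\chi(a\otimes b)=\langle ab\rangle_3\quad\text{if $a\in I$},\qquad\chi(a\otimes b)=0\quad\text{if $b\in I$}.
\end{equation}
Since $c$ is a Casimir, $\delta$ commutes with multiplication by $c$ and by $dc$, and it kills $S\,dc$. Together with $\{S,S\}\subset cS$ this gives, for $\gamma\in\Om^2_S$ and $\eta\in\Om_S^1$,
\begin{equation}\label{eq:nu}
\nu(c^2\gamma)=0,\qquad\nu\big(d(c^2)\wedge\eta\big)=\langle\delta\eta\rangle_1 .
\end{equation}

a) For $v=a\otimes a'\otimes b$ we have
\begin{align*}
\beta_{12}v&=-aa'\otimes b+a'\otimes ab+a\otimes a'b,\\
\lambda v&=-\{a,a'\}\otimes b-a'\otimes\{a,b\}+a\otimes\{a',b\}.
\end{align*}
The kernel is spanned by such $v$ with one factor in $I$. If $b\in I$, then $\chi\beta_{12}v$, $\chi\lambda v$ and $\nu\eps v$ all vanish. If $a=c^2g$, then \eqref{eq:chi} gives
\[
\chi\beta_{12}v=-\langle aa'b\rangle_3+\langle aa'b\rangle_3=0,\qquad
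\chi\lambda v=\langle\{a',ab\}\rangle_3=\langle\{a',gb\}\rangle_1 .
\]
By \eqref{eq:nu}, the last quantity equals $\nu(d(c^2)\wedge gb\,da')=\nu\eps v$. The case $a'\in I$ follows, since $\beta_{12}v$ is symmetric in $a,a'$, while $\lambda v$ and $\eps v$ are skew.

b) The kernel is $c^2\Om^3_S+d(c^2)\wedge\Om_S^2$. It is killed by $\nu\delta$, because of \eqref{eq:nu} and $\delta^2=0$. Finally, \eqref{eq:omega} and \eqref{eq:nu} give $\nu\delta\omega=\frac12\langle\{q_1,p_1\}\rangle_1=-\frac12$.
\end{proof}

\begin{thm}\label{thm:counter}
For the $C_2$-cofinite vertex algebra $V$ above, the class of $\omega$ is not in the image of the injection of Theorem \ref{thm:main}. Hence
\[
\dim\gr_E^{-3}H_3(\gr^GC_\bullet)<\dim\HP_3(R_V)<\infty .
\]
The same holds with $Q_\bullet$ in place of $C_\bullet$.
\end{thm}

\begin{proof}
A cycle of $\gr^GC_\bullet$ maps to a cycle of $\gr^GQ_\bullet$, so it suffices to treat $Q_\bullet$. Suppose the class of $\omega$ is in the image. Let $s$ be the transposition in $\Sigma_2$. After correcting by a boundary, we find $z\in B_3(V)$ and $w\in B_2(V)$ such that
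\[
\pi z=\omega\ \text{ in $\Om^3_{S/I}$},\qquad Dz=(1-s)w .
\]
The map $B_\bullet(U)\to B_\bullet(V)$ is onto, since $G_pU\to G_pV$ is onto for each $p$. Choose lifts $\tilde z$ and $\tilde w$, and put
\[
y=D\tilde z-(1-s)\tilde w\in B_2(U).
\]
Both $D$ and $\pi$ kill $(1-s)B_2(U)$; for $D$ this is because $Q_1=C_1$. So $Dy=0$ and $\pi y=\delta\pi\tilde z$. Moreover $y$ maps to zero in $B_2(V)$, so $\sigma y$ and $\sigma'y$ map to zero in $(S/I)^{\otimes3}$. Now \eqref{eq:two} and Lemma \ref{lem:functionals} give
\[
0=\chi\sigma Dy=\chi\lambda\sigma y+\chi\beta_{12}\sigma'y=\nu\pi y=\nu\delta\pi\tilde z=\nu\delta\omega=-\tfrac12,
\]
a contradiction.
\end{proof}

\begin{rem}
The obstruction can be seen directly. By \eqref{eq:D}, in $B_\bullet(V)$,
\[
D\Big([1;q_1\otimes p_2\otimes q_2\otimes cp_1]_0+\tfrac12[\zeta_{23};q_1\otimes c\otimes c\otimes p_1]_1\Big)=-\tfrac12[\zeta_{12};c\otimes c\otimes c]_1 .
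\]
Theorem \ref{thm:counter} says that no other lift of $\omega$ removes the right side. The tensor $c\otimes c\otimes c$ represents a nonzero class in the second Hochschild homology of $\C[c]/(c^2)$, and this class is invisible to K\"ahler forms.
\end{rem}

\begin{rem}
A conformal vector does not restore surjectivity. Replace $U$ by the vacuum module of $\mathrm{Vir}\ltimes\g[t,t^{-1}]$, and let $V$ be its quotient by the ideal generated by $c_{(-1)}c$. Then $R_U=S[L]$, where $L$ is a Casimir. The vector $c_{(-1)}c$ is an eigenvector of $L_0$, and it is killed by $\g[t]$ and by $L_m$ for $m>0$. By the Poincar\'e--Birkhoff--Witt theorem, $R_V=S[L]/(c^2)$. The proofs above apply with $S[L]$ in place of $S$, and show that the class of $\omega$ does not lift.
\end{rem}

\section{Classical freedom and the first homology}\label{sec:finite}

\begin{nolabel}
Let $V$ again be any graded vertex algebra. Write $H_1(A,T)$ for the middle homology of $\Om_A^2\to\Om_A^1\to A$, where the maps are contraction with $T$. One calls $V$ classically free if the canonical surjection from the arc algebra of $R_V$ to $A$ is injective. We quote two results from \cite{EH1}. The group $H_1(C_\bullet)$ is the first chiral homology of $X$ with coefficients in $V$. If $V$ is finitely strongly generated and classically free, then $H_1(A,T)=0$ \cite[Theorem 13.7]{EH1}. The computation below follows \cite[Section 9]{EH3}.
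\end{nolabel}

\begin{thm}
For every graded vertex algebra $V$,
\[
\dim H_1(C_\bullet)\leq\dim\HP_1(R_V)+\dim H_1(A,T).
\]
In particular, if $V$ is finitely strongly generated and classically free, then its first chiral homology has dimension at most $\dim\HP_1(R_V)$.
\end{thm}

\begin{proof}
The filtration $G$ is exhaustive and bounded below in each homological degree, so $\dim H_1(C_\bullet)\leq\dim H_1(B_\bullet)$. By Theorem \ref{thm:main}, it remains to show that $E^0H_1(B_\bullet)$ is a quotient of $H_1(A,T)$.

Define $\varphi:A^{\otimes2}\to B_1^1=E^0B_1$ by $\varphi(v)=[\wp;v]_1$. It is onto, by Lemma \ref{lem:poles} c) and the relation $[\partial_1f;v]_1=-[f;T_1v]_1$. Along $x_2=0$ we have
\[
\wp(x_2)\zeta_{12}=x_2^{-3}+\wp(x_1)x_2^{-1}+O(1).
\]
Also $B_0^1=B_1^2=0$. For $v=a\otimes a'\otimes b$, formula \eqref{eq:D} therefore gives
\begin{align*}
D\varphi(a\otimes b)&=(Ta)b,\\
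D[\wp(x_2)\zeta_{12};v]_2&=\varphi(\beta_{12}v),\\
D[\wp(x_1)\wp(x_2);v]_2&=\varphi\big(a\otimes(Ta')b-a'\otimes(Ta)b\big).
\end{align*}
By the second line and Lemma \ref{lem:forms}, $\varphi$ induces a surjection $\Om_A^1\to B_1^1/DB_2^2$. By the first line, the preimage of the cycles is the kernel of contraction with $T$. By the third, contractions of $2$-forms map to zero. Hence $H_1(A,T)$ surjects onto $E^0H_1(B_\bullet)$.
\end{proof}

\end{document}
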